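\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The fusion algebra is the Jacobian algebra of the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

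\begin{abstract}
We extend Verlinde's description of the fusion algebra to modular categories that need not be semisimple.
In characteristic zero, the fusion algebra is the derived Jacobian algebra of the ribbon twist, regarded as a potential on the underlying linear category.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a modular category over an algebraically closed field $\K$, that is, a finite ribbon category whose only transparent objects are the direct sums of copies of the unit. Choose a finite-dimensional algebra $A$ with $\cC\simeq A\text{-mod}$. Its center $Z(A)$ is the algebra of endomorphisms of the identity functor. It contains the twist $\theta$ and, for each object $Y$, the open Hopf link
\[
\Omega_Y(W)=\ptr_Y\big(c_{Y,W}\circ c_{W,Y}\big)\in\End(W).
\]
Write $\Gr(\cC)$ for the fusion algebra, i.e.\ the Grothendieck ring tensored with $\K$. The Hopf links define an algebra map
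\[
\Omega\colon \Gr(\cC)\longrightarrow Z(A).
\]
For semisimple $\cC$, Verlinde's formula says that $\Omega$ is an isomorphism. It thus identifies the fusion algebra with an algebra whose definition does not involve the tensor product.

Without semisimplicity the center is too large. The problem of finding the right replacement for Verlinde's theorem comes from logarithmic conformal field theory \cite{FHST,Fu,CG}; see \cite{CKWZ} for a recent discussion. M.~Cohen and S.~Westreich \cite{CW} diagonalized the action of $\Gr(\cC)$ on the characters of projective objects, which does not see the nilpotent elements. A.~Gainutdinov and I.~Runkel \cite{GR} described $\Gr(\cC)$, in characteristic zero, as the subalgebra of $Z(A)$ spanned by the images of the characters under V.~Lyubashenko's $S$-transformation \cite{Ly}. The closest result to ours is due to C.~Schweigert and L.~Woike \cite{SW}. They showed that on the Hochschild complex, where the modular group also acts \cite{LMSS}, the $S$-transformation turns the product induced by $\otimes$ into the cup product. In these last two descriptions the fusion algebra lies inside a larger algebra, and one needs the braided tensor structure to locate it.

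We will show that the twist suffices. For a central element $z$, consider the following operator on Hochschild cochains, which up to sign is the Gerstenhaber bracket with $z$:
\[
(\iota_zf)(a_1,\dots,a_{n-1})=\sum_{i=0}^{n-1}(-1)^if(a_1,\dots,a_i,z,a_{i+1},\dots,a_{n-1}).
\]
It is a square-zero derivation of the cup product and anticommutes with the Hochschild differential $\delta$. With $u$ a variable of degree $2$, put
\[
\Jac^\bullet(A,z)=H^\bullet\big(C^\bullet(A,A)[u,u^{-1}],\ \delta+u\,\iota_z\big).
\]
This $2$-periodic algebra is the Hochschild cohomology of the second kind of the curved algebra $(A,z)$, see \cite{PP,CT}. For a polynomial $z$ with isolated critical points the same definition gives $\Jac^0=\K[x_1,\dots,x_n]/(\partial_1z,\dots,\partial_nz)$. We therefore call it the (derived) Jacobian algebra. There is an evident algebra map $Z(A)\to\Jac^0(A,z)$.

\begin{thm}\label{thm:main}
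Let $\cC$ be a modular category in characteristic zero. Then $\Jac^1(A,\theta)=0$, and the Hopf links induce an isomorphism of algebras
\[
\Gr(\cC)\xrightarrow{\ \sim\ }\Jac^0(A,\theta).
\]
\end{thm}

In particular, the fusion algebra depends only on the linear category $\cC$ and the automorphism $\theta$ of its identity functor, and it is canonically an algebra retract of $Z(A)$.

We call $\cC$ \emph{gradable} if $A$ can be chosen non-negatively graded with $A_0$ semisimple. No compatibility with $\otimes$ or $\theta$ is required. In this case the Jacobian algebra can be taken in the naive sense.

\begin{thm}\label{thm:graded}
Let $\cC$ be a gradable modular category in characteristic zero. Then the sequence
\[
\cdots\xrightarrow{\iota_\theta}HH^2(A)\xrightarrow{\iota_\theta}HH^1(A)\xrightarrow{\iota_\theta}Z(A)
\]
is exact, and $\Omega$ induces an isomorphism of algebras $\Gr(\cC)\cong Z(A)/\{D(\theta): D\in\Der(A)\}$.
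\end{thm}

As an application, Theorem \ref{thm:orbifold} identifies the vacuum factor of the fusion algebra of certain orbifolds of symplectic fermions with an orbifold cohomology ring.

\begin{rem}
Modularity is necessary. If a finite ribbon category in characteristic zero is not modular, it has a transparent simple object $Y\neq\one$, because $\mathrm{Ext}^1(\one,\one)=0$ \cite[Theorem 2.17]{EO}. Then $\Omega_Y$ is a scalar, so $\Omega$ is not injective.
\end{rem}

\begin{rem}
The pair $(A,\theta)$ determines $\Gr(\cC)$ as an algebra. The basis of simple objects is still given by the Hopf links, just as it is given by the $S$-matrix in the semisimple case. We do not know whether gradability can be removed from Theorem \ref{thm:graded}.
\end{rem}

\begin{rem}
D.~Gepner \cite{Ge} presented the fusion rings of certain rational theories as Jacobian rings of polynomials. The potential considered here is of a different kind: it is part of the structure of $\cC$. If the modules over a vertex operator algebra form a modular category, it is $e^{2\pi iL_0}$. Theorem \ref{thm:main} then computes the fusion algebra from the modules and the action of $L_0$, without intertwining operators.
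\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes conventions. In section \ref{sec:rotations} we define two rotations on one resolution of $A$ and show that the Drinfeld map identifies them. One gives Connes' operator and the other gives $\iota_\theta$. This reduces Theorems \ref{thm:main} and \ref{thm:graded} to results of T.~Goodwillie, as explained in section \ref{sec:proof}. Section \ref{sec:orbifold} contains the application, and two calculations are deferred to Appendix \ref{app}.

\section{Notation}\label{sec:notation}

Until section \ref{sec:proof} the characteristic of $\K$ is arbitrary. We treat $\cC$ as strict, often omit $\otimes$ between objects, and write $X$ for $\id_X$. The braiding is $c$, and $\ptr$ is the right partial trace. Thus
\[
\theta_X=\ptr_X(c_{X,X}),\qquad \theta_{XY}=c_{Y,X}\,c_{X,Y}\,(\theta_X\otimes\theta_Y).
\]

\subsection{The Drinfeld map}\label{ssec:drinfeld}

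Consider the coend $F=\int^YY\otimes Y^*$ and the end $E=\int_WW\otimes W^*$. The morphisms
\begin{equation}\label{equ:drinfeld}
(\mathrm{ev}\otimes W)\circ\big(Y\otimes(c_{W,Y^*}\,c_{Y^*,W})^{-1}\big)\colon Y\otimes Y^*\otimes W\longrightarrow W
\end{equation}
define a morphism $F\to E$, the Drinfeld map of the reversed braiding. By a theorem of K.~Shimizu \cite{Sh}, the Drinfeld map of a finite braided tensor category is invertible if and only if all transparent objects are sums of copies of $\one$. This condition is unchanged by reversing the braiding, so $F\to E$ is an isomorphism. We use modularity only through this fact.

\subsection{Bimodules}

Let $A^e=A\otimes A^{\mathrm{op}}$. For a bimodule $M$ we put $M_\natural=M/[A,M]$. We denote by $\theta_L$ and $\theta_R$ the left and right actions of $\theta$.

Right exact endofunctors of $\cC$ correspond to finite-dimensional bimodules. Let $M(X)$ be the bimodule of the functor $X\otimes-$. Then
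\[
M(\one)=A,\qquad M(X\otimes X')=M(X)\otimes_AM(X'),
\]
and $\Hom_{A^e}(M(X),A)$ is the space of natural transformations $X\otimes W\to W$. On $M(X)$ the operators $\theta_L$ and $\theta_R$ correspond to $\theta_{X\otimes W}$ and $X\otimes\theta_W$.

\begin{lem}\label{lem:proj}
If $X$ is projective, then $M(X)$ is a projective bimodule.
\end{lem}
\begin{proof}
The functor $X\otimes-$ is exact and takes projective values. So $M(X)$ is projective as a right module, and for simple left and right modules $S$ and $S'$ we have
\[
\Tor_1^{A^e}\big(M(X),S\otimes_\K S'\big)=\Tor_1^A\big(S',M(X)\otimes_AS\big)=0.
\]
Every simple bimodule has the form $S\otimes_\K S'$, since $\K$ is algebraically closed.
\end{proof}

\subsection{Mixed complexes}\label{ssec:mixed}

A mixed complex is a cochain complex $(C,\delta)$ in degrees $\geq0$, with an operator $h$ of degree $-1$ such that $h^2=\delta h+h\delta=0$. We put
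\[
H^\bullet_\per(C)=H^\bullet\big(C[u,u^{-1}],\ \delta+uh\big).
\]
There is a natural map $H^0(C)\to H^0_\per(C)$.

A quasi-isomorphism commuting with $h$ induces an isomorphism on $H_\per^\bullet$. To see this, pass to the cone and suppose that $(C,\delta)$ is acyclic. In a cocycle for $\delta+uh$, the component of highest degree in $C$ is $\delta$-closed, so it can be removed by subtracting a coboundary. After finitely many steps nothing is left.

\subsection{Paracyclic systems}\label{ssec:para}

We need the paracyclic objects of \cite{GJ}, without their degeneracies. A \emph{paracyclic system} in an additive category consists of objects $X_n$ for $n\geq0$, faces $d_0,\dots,d_n\colon X_n\to X_{n-1}$ satisfying the simplicial identities, and automorphisms $t$ of $X_n$ such that
\[
d_0t=d_n,\qquad d_it=td_{i-1}\quad(1\leq i\leq n).
\]
On $X_n$ put
\[
b=\sum_{i=0}^n(-1)^id_i,\qquad b'=\sum_{i=0}^{n-1}(-1)^id_i,\qquad\lambda=(-1)^nt,\qquad N=\sum_{i=0}^n\lambda^i,\qquad T=t^{n+1}.
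\]
Define $K(X)_n=X_n\oplus X_{n-1}$, with operators
\[
d(x,y)=\big(bx+(1-\lambda)y,\ -b'y\big),\qquad h(x,y)=(0,Nx).
\]
As recalled in Appendix \ref{app:para}, they satisfy
\begin{equation}\label{equ:para}
d^2=h^2=0,\qquad dh+hd=1-T.
\end{equation}

\begin{ex}
The cyclic bar construction $X_n=A^{\otimes(n+1)}$ has $T=1$. The linear dual of $K(X)$ is then a mixed complex, which we denote by $CC(A)$. Its $H^0$ is the space $(A_\natural)^*$ of traces, and $H^\bullet_\per(CC(A))$ is the periodic cyclic cohomology $HP^\bullet(A)$, computed by the cyclic bicomplex \cite{Lo}.
\end{ex}

\section{The twist and Connes' operator}\label{sec:rotations}

Let $\chi_Y\in(A_\natural)^*$ be the character of the $A$-module $Y$. This section is devoted to the following statement.

\begin{prop}\label{prop:key}
The mixed complexes $\big(C^\bullet(A,A),\delta,\theta^{-1}\iota_\theta\big)$ and $CC(A)$ are connected by a zigzag of quasi-isomorphisms. The induced isomorphism $Z(A)\cong(A_\natural)^*$ on $H^0$ sends $\Omega_Y$ to $\chi_Y$.
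\end{prop}

Fix an epimorphism $\varepsilon\colon P\to\one$ with $P$ projective, and put
\[
R_n=M(P^{\otimes(n+1)})=M(P)^{\otimes_A(n+1)}.
\]
These bimodules are projective by Lemma \ref{lem:proj}. Let $d_i$ apply $\varepsilon$ to the $i$-th factor, counting from $0$. Choose $e\in M(P)$ with $\varepsilon(e)=1$. The map $x\mapsto e\otimes x$ contracts both $(R,b')$ and the augmented complex $(R,b)\to A$. Hence $(R,b)$ is a projective resolution of $A$. The complex $(R,b')$ is acyclic, bounded below and projective, so it is contractible as a complex of bimodules.

One may picture an element of $(R_n)_\natural$ as a loop along the core of a solid torus, with $n+1$ legs labelled by $P$. We will rotate the legs first along the longitude and then along the meridian.

\subsection{The first rotation}

On $(R_n)_\natural$ define
\[
t(p_0\otimes\dots\otimes p_n)=p_n\otimes p_0\otimes\dots\otimes p_{n-1}.
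\]
This gives a paracyclic system $R_\natural$ with $T=1$. It is an instance of the cyclic objects attached to a trace functor, cf.\ \cite{Ka}.

\begin{lem}\label{lem:cyclic}
There is a quasi-isomorphism of mixed complexes $K(R_\natural)^*\to CC(A)$ which sends $\chi\circ\varepsilon$ to $\chi$, for every trace $\chi$.
\end{lem}
\begin{proof}
The construction of $R_\natural$ uses only the projective bimodule $M(P)$ and its surjection to $A$. Applied to the multiplication $A\otimes A\to A$, it gives the cyclic bar construction. The bimodule map $A\otimes A\to M(P)$ with $1\otimes1\mapsto e$ therefore induces a map of paracyclic systems. On the $b$-complexes it is obtained by applying $(-)_\natural$ to a map of projective resolutions of $A$, so it is a quasi-isomorphism. Both $b'$-complexes are contractible.
\end{proof}

\subsection{The second rotation}

For objects $U,V,W$ put
\[
m_U(W)=c_{W,U}\,c_{U,W}\,(\theta_U\otimes W)=\theta_{UW}\circ(U\otimes\theta_W)^{-1}
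\]
and
\[
\rho_{U,V}=\big(V\otimes m_U(W)\big)\circ(c_{U,V}\otimes W)\colon UVW\longrightarrow VUW.
\]
This isomorphism carries the strand $U$ past $V$ and once around $W$. It is natural in all three variables, and in particular it is a bimodule map $M(UV)\to M(VU)$. Rotations of this kind underlie the generalized Frobenius--Schur indicators of S.-H.~Ng and P.~Schauenburg \cite{NS}. We have
\begin{equation}\label{equ:rho}
\rho_{\one,V}=\id,\qquad\rho_{U,\one}=\theta_L\theta_R^{-1},\qquad\rho_{U_1U_2,V}=\rho_{U_2,VU_1}\circ\rho_{U_1,U_2V}.
\end{equation}
The first two identities hold by definition, and the third is checked in Appendix \ref{app:rho}.

Let $\rho=\rho_{P,P^{\otimes n}}$, acting on $R_n$. Naturality in $V$ gives $d_{i-1}\rho=\rho d_i$ for $1\leq i\leq n$. Naturality in $U$ and the identity $\rho_{\one,V}=\id$ give $d_n\rho=d_0$. So $t=\rho^{-1}$ makes $R$ a paracyclic system of bimodules, and \eqref{equ:rho} shows that $T=\theta_L^{-1}\theta_R$. It follows that $K(R)$ is a projective resolution of $A$ with
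\begin{equation}\label{equ:w}
h^2=0,\qquad dh+hd=w,\qquad\text{where } w=1-\theta_L^{-1}\theta_R\in Z(A^e).
\end{equation}
Since $w$ acts by zero on $A$, we obtain a mixed complex $\Hom_{A^e}(K(R),A)$.

\begin{lem}\label{lem:curved}
The mixed complexes $\Hom_{A^e}(K(R),A)$ and $\big(C^\bullet(A,A),\delta,\theta^{-1}\iota_\theta\big)$ are connected by quasi-isomorphisms which identify $z\circ\varepsilon$ with $z$, for every $z\in Z(A)$.
\end{lem}
\begin{proof}
On the bar resolution $B$ of $A$ consider the bimodule map
\[
h_\theta[a_1|\cdots|a_n]=\sum_{i=0}^n(-1)^i[a_1|\cdots|a_i|\theta|a_{i+1}|\cdots|a_n].
\]
Its square vanishes. As $\theta$ is central, all terms of $dh_\theta+h_\theta d$ cancel in pairs except for the two outer ones, which give $\theta_L-\theta_R$. Thus $B$ satisfies \eqref{equ:w} with $h=\theta_L^{-1}h_\theta$, and $\Hom_{A^e}(B,A)$ is the second mixed complex in the statement.

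It remains to compare two projective resolutions satisfying \eqref{equ:w}. The argument is the usual one for systems of homotopies, cf.\ \cite{Ei}. Both resolutions are dg modules over the Koszul algebra $A^e[\xi]$, where $\xi$ has homological degree $1$, $\xi^2=0$ and $d\xi=w$. Their augmentations are surjective quasi-isomorphisms of dg modules onto $A$, on which $\xi$ acts by zero. Take a non-negatively graded semifree resolution $L\to A$ over $A^e[\xi]$. It lifts to maps of dg modules $B\leftarrow L\to K(R)$. These maps commute with $h$. They are maps of projective resolutions over $A^e$, so they remain quasi-isomorphisms after applying $\Hom_{A^e}(-,A)$.
\end{proof}

\subsection{Comparison of the rotations}

To a morphism $f\colon X\otimes Y\to Y$ we attach a character $\chi_f\in(M(X)_\natural)^*$ and a Hopf link $\Omega_f\in\Hom_{A^e}(M(X),A)$:
\begin{align*}
\chi_f(x)&=\tr_Y\big(y\mapsto f(x\otimes y)\big),\\
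\Omega_f(W)&=\ptr_Y\big(c_{Y,W}\circ(f\otimes W)\circ(X\otimes c_{W,Y})\big)\colon X\otimes W\longrightarrow W.
\end{align*}
In the first line we identify $X\otimes Y$ with $M(X)\otimes_AY$, and $\tr_Y$ is the trace on the underlying vector space.

\begin{lem}\label{lem:iso}
For projective $X$, every element of $(M(X)_\natural)^*$ is of the form $\chi_f$, and $\chi_f\mapsto\Omega_f$ is a well-defined isomorphism
\[
\Phi_X\colon(M(X)_\natural)^*\longrightarrow\Hom_{A^e}(M(X),A),
\]
natural in $X$.
\end{lem}
\begin{proof}
By cyclicity of traces and partial traces, both constructions factor through the vector space
\[
\sigma(X)=\int^Y\Hom(X\otimes Y,Y),
\]
naturally in $X$. Taking direct sums of objects $Y$, every element of $\sigma(X)$ is represented by a single $f$. We show that both maps out of $\sigma(X)$ are bijective.

The map $\chi$ is defined for any bimodule $M$ in place of $M(X)$, and it is natural and additive in $M$. By Lemma \ref{lem:proj} it is enough to treat $M=A\otimes A$. There it becomes the matrix coefficient map $\int^Y\End_\K(Y)\to A^*$, which is an isomorphism by Tannaka reconstruction. In particular $\sigma(X)$ is finite-dimensional.

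The functor $\Hom(X,-)$ is an exact functor between finite categories. So it has a right adjoint and preserves coends, whence $\sigma(X)=\Hom(X,F)$. Also $\Hom_{A^e}(M(X),A)=\Hom(X,E)$. The formula for $\Omega_f$ is natural in arbitrary objects $X$, so it is determined by the case $X=Y\otimes Y^*$, $f=Y\otimes\mathrm{ev}_Y$. In that case, straightening the $Y$-strand gives the morphism \eqref{equ:drinfeld}. Hence $f\mapsto\Omega_f$ is composition with the isomorphism $F\to E$ of section \ref{ssec:drinfeld}.
\end{proof}

\begin{lem}\label{lem:rotate}
Let $f\colon VUY\to Y$, and regard $f'=U\otimes f$ as a morphism $(UV)\otimes Y'\to Y'$ with $Y'=UY$. Then, for $x\in M(U)$ and $v\in M(V)$,
\[
\chi_{f'}(x\otimes v)=\chi_f(v\otimes x),\qquad\Omega_{f'}=\Omega_f\circ\rho_{U,V}.
\]
\end{lem}
\begin{proof}
Consider the linear maps $\alpha\colon Y\to Y'$, $y\mapsto x\otimes y$ and $\beta\colon Y'\to Y$, $y'\mapsto f(v\otimes y')$. The first identity is $\tr(\alpha\beta)=\tr(\beta\alpha)$.

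For the second, expand $c_{W,UY}$ and $c_{UY,W}$ by the hexagon axioms and take the partial trace over $Y$ first. This gives
\[
\Omega_{f'}(W)=\ptr_U\big(c_{U,W}\circ(U\otimes\Omega_f(W))\circ(UV\otimes c_{W,U})\big).
\]
Put $g=\Omega_f(W)\circ(V\otimes c_{W,U})\colon VWU\to W$. By naturality of the braiding, the morphism inside the trace equals
\[
(g\otimes U)\circ c_{U,VWU}=(g\otimes U)\circ(VW\otimes c_{U,U})\circ(c_{U,VW}\otimes U).
\]
Its partial trace is $g\circ(VW\otimes\theta_U)\circ c_{U,VW}$, which is $\Omega_f(W)\circ\rho_{U,V}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By naturality, the isomorphisms $\Phi_{P^{\otimes(n+1)}}$ commute with the faces. Apply Lemma \ref{lem:rotate} with $U=P$ and $V=P^{\otimes n}$. It says that $\chi_{f'}=\chi_f\circ t^{-1}$ for the first rotation, and that $\Omega_{f'}=\Omega_f\circ t^{-1}$ for the second. So $\Phi$ also commutes with $t$, and it defines an isomorphism of mixed complexes
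\[
K(R_\natural)^*\cong\Hom_{A^e}(K(R),A).
\]
Taking $f=\varepsilon\otimes Y$, we see that it sends $\chi_Y\circ\varepsilon$ to $\Omega_Y\circ\varepsilon$. Lemmas \ref{lem:cyclic} and \ref{lem:curved} complete the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:graded}}\label{sec:proof}

The automorphism $fu^j\mapsto\theta^jfu^j$ of $C^\bullet(A,A)[u,u^{-1}]$ carries the differential $\delta+u\theta^{-1}\iota_\theta$ to $\delta+u\iota_\theta$, and it fixes $Z(A)$. By Proposition \ref{prop:key} and section \ref{ssec:mixed} we obtain, in any characteristic, a linear isomorphism
\begin{equation}\label{equ:HP}
\Jac^\bullet(A,\theta)\cong HP^\bullet(A),\qquad[\Omega_Y]\longmapsto[\chi_Y].
\end{equation}

From now on $\K$ has characteristic zero. We use two theorems of Goodwillie \cite{Go}; see also \cite[\S4.1]{Lo}.
\begin{enumerate}
\item Periodic cyclic homology is unchanged by passing to the quotient by a nilpotent ideal.
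\item For a non-negatively graded algebra, Connes' operator is exact on the part of Hochschild homology of positive weight.
\end{enumerate}

Each $A^{\otimes n}$ is finite-dimensional, so the periodic cyclic chain complex is the linear dual of $CC(A)[u,u^{-1}]$. By (1), we therefore have $HP^\bullet(A)\cong HP^\bullet(A/\mathrm{rad}\,A)$. The quotient is a product of matrix algebras. Hence $HP^1(A)=0$, and the characters of the simple modules form a basis of $HP^0(A)$. By \eqref{equ:HP}, the algebra map $\Gr(\cC)\to Z(A)\to\Jac^0(A,\theta)$ takes a basis to a basis, and $\Jac^1(A,\theta)=0$. This proves Theorem \ref{thm:main}.

Next, Proposition \ref{prop:key} identifies the complex $(HH^\bullet(A),\theta^{-1}\iota_\theta)$ with the dual of $HH_\bullet(A)$, equipped with Connes' operator. The latter is Morita invariant, so for gradable $\cC$ we may suppose that $A$ is graded with $A_0$ semisimple. The weight zero part $HH_\bullet(A_0)$ is concentrated in degree $0$, and its dual has the simple characters as a basis. By (2), our complex is exact in positive degrees, and the elements $\Omega_Y$ for simple $Y$ form a basis of its cokernel in degree $0$. The operator $\iota_\theta$ commutes with multiplication by $\theta$, so the factor $\theta^{-1}$ changes neither kernels nor images. Finally, $\iota_\theta(D)=D(\theta)$ for a derivation $D$, and these elements form an ideal of $Z(A)$. This proves Theorem \ref{thm:graded}.
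\hfill\qed

\section{Orbifolds of symplectic fermions}\label{sec:orbifold}

Let $U\neq0$ be a finite-dimensional vector space, and let $\Gamma\subset GL(U)$ be a finite group containing $-1$. Put $V=U\oplus U^*$ and $A_\Gamma=\ext V\rtimes\Gamma$. We view $\End(U)=U\otimes U^*$ as a subspace of $\ext^2V$, and write $\omega$ for the element corresponding to the identity.

Filter $\K\Gamma$ by the function $g\mapsto\rk(1-g)$. The algebra $\gr Z(\K\Gamma)$ is the orbifold cohomology ring of $V/\Gamma$, see \cite{GK}. On the other hand, Theorem \ref{thm:graded} writes $\Gr(\cC)$ as a product of algebras indexed by the blocks of $\cC$.

\begin{thm}\label{thm:orbifold}
Suppose that a gradable modular category $\cC$ has a block equivalent to $A_\Gamma\text{-mod}$, on which $\theta$ is a scalar multiple of $e^{\pm\omega}$. Then the corresponding factor of $\Gr(\cC)$ is isomorphic to $\gr Z(\K\Gamma)$.
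\end{thm}

\begin{ex}
Let $\Gamma\subset SL(U)$, and let $G$ be the supergroup $\Gamma\ltimes U$ with $U$ odd. Consider the representations of $G$ on which $-1$ acts as the parity. They form a unimodular symmetric category, whose Drinfeld center $\cC$ is modular \cite{Sh2}. The objects of $\cC$ are conjugation-equivariant sheaves on $G$. Those lying over the conjugacy class of $g\in\Gamma$ are modules over the Clifford algebra of the pairing $\langle(1-g)\,\cdot\,,\,\cdot\,\rangle$ between $U$ and $U^*$, crossed with the centralizer of $g$. Placing the radical of the pairing in degree $1$ and its $g$-stable complement in degree $0$ shows that $\cC$ is gradable. For $g=1$ we get the block of the unit, which is as in Theorem \ref{thm:orbifold}. The group $\Gamma=\{\pm1\}$ gives symplectic fermions and the factor $\K[x]/(x^2)$.
\end{ex}

For a central element $z$, write $J_z=\{D(z):D\text{ a derivation}\}$.

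\begin{lem}\label{lem:milnor}
Let $A$ be a symmetric algebra with $r$ simple modules, and let $z\in Z(A)$ be nilpotent. Then $\dim Z(A)/J_z\geq r$.
\end{lem}
\begin{proof}
Let $\tau$ be a nondegenerate trace. For a derivation $D$, define $\Delta(D)\in Z(A)$ by $\tau(D(a))=\tau(\Delta(D)a)$. The Leibniz rule gives
\[
e^{-sz}\Delta(e^{sz}D)=\Delta(D)-sD(z)\qquad(s\in\K).
\]
The right side, as a linear map of $D$, thus has rank independent of $s$. Dividing by $s$ and letting $s\to\infty$ yields $\dim J_z\leq\rk\Delta$.

For an idempotent $p$, the element $D(p)=[[D(p),p],p]$ is a commutator, so $\tau(\Delta(D)p)=0$. The idempotents span an $r$-dimensional subspace of $A_\natural=Z(A)^*$. Hence $\rk\Delta\leq\dim Z(A)-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbifold}]
By Theorem \ref{thm:graded}, the factor in question is $Z(A_\Gamma)/J_\omega$. For $g\in\Gamma$ write $V=V^g\oplus V_g$, where $V_g=(1-g)V$. With $k=\rk(1-g|_U)$, the element $\vol_g=(1-g)^{\wedge k}/k!$ spans the top exterior power of $V_g$.

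An element $\sum a_gg$ is central if and only if it is $\Gamma$-invariant, which forces each $a_g$ to be even, and $a_g\wedge V_g=0$ for all $g$. The last condition means that $a_g\in\vol_g\wedge\ext V^g$. Let $I$ be the space of central elements with $a_g\in\vol_g\wedge\ext^{>0}V^g$ for all $g$. The sums of the elements $\vol_g\,g$ over the conjugacy classes form a basis of a complement to $I$.

We claim that $J_\omega=I$. Take $\alpha\in\ext^{\mathrm{odd}}V^g$, and $\phi\in V^*$ vanishing on $V_g$. The rule $D(x)=\phi(x)\,\vol_g\,\alpha\,g$ for $x\in V$ satisfies $D(x)x+xD(x)=0$. It therefore defines a derivation $\ext V\to A_\Gamma$, and
\[
D(\omega)=(\vol_g\wedge\alpha\wedge\langle\phi,\omega\rangle)\,g.
\]
The contraction $\langle\phi,\omega\rangle$ runs through $V^g$. The average of $D$ over $\Gamma$ extends to a derivation of $A_\Gamma$ that vanishes on $\Gamma$. The values of these derivations on $\omega$ span $I$, so $I\subset J_\omega$. The algebra $A_\Gamma$ is symmetric, a nondegenerate trace being the top degree coefficient of $a_{-1}$. Its number of simple modules is the number of conjugacy classes of $\Gamma$, which is the codimension of $I$. The claim now follows from Lemma \ref{lem:milnor}.

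It remains to multiply. Since $g$ is the identity modulo $V_g$, we have
\[
(\vol_g\,g)(\vol_h\,h)=(\vol_g\wedge\vol_h)\,gh.
\]
Let $k$ and $l$ be the ranks of $1-g$ and $1-h$ on $U$. From $1-gh=(1-g)+g(1-h)$ we obtain
\[
\frac{(1-gh)^{\wedge(k+l)}}{(k+l)!}=\vol_g\wedge\frac{(g(1-h))^{\wedge l}}{l!}=\vol_g\wedge\vol_h.
\]
The left side equals $\vol_{gh}$ if $\rk(1-gh)=k+l$, and it vanishes otherwise. This is the multiplication rule of $\gr\K\Gamma$.
\end{proof}

\appendix

\section{Two calculations}\label{app}

\subsection{The identities \eqref{equ:para}}\label{app:para}

On $X_n$, the axioms of section \ref{ssec:para} give $(-1)^id_i=\lambda^id_0\lambda^{-i}$ and $\lambda^nd_0=d_0\lambda^{n+1}$. Hence $b=b'+d_0\lambda$ and $b\lambda=d_0\lambda+\lambda b'$. It follows that $b(1-\lambda)=(1-\lambda)b'$, and so $d^2=0$.

Next, $b'N$ is the sum of the terms $\lambda^ad_0\lambda^c$ with $0\leq a\leq n-1$ and $-a\leq c\leq n-a$, whereas
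\[
Nb=\sum_{j=0}^{n-1}\sum_{i=0}^n\lambda^{i+j}d_0\lambda^{-i}.
\]
The terms with $i+j<n$ are the terms of $b'N$ with $c\leq0$. The relation $\lambda^nd_0=d_0\lambda^{n+1}$ turns the others into the terms with $c>0$. So $Nb=b'N$. Together with $(1-\lambda)N=N(1-\lambda)=1-T$, this gives $dh+hd=1-T$. The identity $h^2=0$ is clear.

\subsection{The third identity of \eqref{equ:rho}}\label{app:rho}

Suppose first that $V=\one$. By the hexagon axioms,
\[
(c_{U_2,U_1}\otimes W)\big(U_2\otimes m_{U_1}(W)\big)(c_{U_1,U_2}\otimes W)=m_{U_1}(U_2W)=\theta_{U_1U_2W}\,(U_1\otimes\theta_{U_2W})^{-1}.
\]
Composing with $U_1\otimes m_{U_2}(W)$ gives $\theta_{U_1U_2W}(U_1U_2\otimes\theta_W)^{-1}=m_{U_1U_2}(W)$, as required.

For general $V$, expand $c_{U_1,U_2V}$ and $c_{U_2,VU_1}$ by the hexagon axioms. The factor $c_{U_2,V}$ commutes with $m_{U_1}(W)$, since they act on disjoint tensor factors. Naturality of $c_{-,V}$ then gives
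\[
\rho_{U_2,VU_1}\,\rho_{U_1,U_2V}=\big(V\otimes(\rho_{U_2,U_1}\rho_{U_1,U_2})\big)\circ(c_{U_1U_2,V}\otimes W),
\]
and the case $V=\one$ applies.

\end{document}
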